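\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fq}{\mathbb{F}_{\! q}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\IH}{I\! H}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\renewenvironment{proof}{\noindent {\bf Proof:}}{\qed \par\medskip}

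\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\baselineskip=1.1\baselineskip

\noindent {\Large \bf Intersection cohomology of quiver varieties with loops}
\bigskip
{\small
\begin{quote}
\noindent {\em Abstract.}
The intersection Betti numbers of a hypertoric variety count the facets of a broken
circuit complex. We extend this description to nonabelian quiver varieties, for every
quiver with a loop at each vertex and every dimension vector. The intersection
cohomology is a sum of hypertoric pieces, its total dimension counts lattice points in
zonotopes, and its Betti numbers are given by a deletion-contraction rule with no
subtraction. We thus obtain a positive combinatorial formula for the absolutely cuspidal
polynomials of these quivers, and for the local intersection cohomology of the
$\GL_n$ character varieties of closed surfaces.
\end{quote}
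}
\bigskip

\noindent
A quiver $Q$ and a dimension vector $d$ determine an affine cone $\M(d)$, the symplectic
quotient of a vector space by the group $\prod\GL_{d_i}$. If every $d_i$ is equal to
$1$, this group is a torus and $\M(d)$ is a hypertoric variety. It then depends only on
the underlying graph $\G$, and we denote it by $\M(\G)$. Proudfoot and Webster \cite{PW}
identified the intersection Betti numbers of a hypertoric variety with the $h$-numbers of
a broken circuit complex. For a connected graph with no bridge and with first Betti
number $b_1$, their theorem reads
\begin{equation}\label{pw}
\sum_i\dim\IH^{2i}\big(\M(\G)\big)\,q^{b_1-i}=T_\G(0,q),
\end{equation}
where $T_\G$ is the Tutte polynomial. The right-hand side counts the ways of reducing
$\G$ to a point by deletions and contractions without ever creating a bridge.

In the same paper, general quiver varieties are proposed as the next case to study. The
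Betti numbers of the smooth ones were later computed by Hausel \cite{Ha}. For the singular
ones, Davison, Hennecart, and Schlegel Mejia \cite{DHS} proved that the intersection Betti
numbers are the coefficients of the {\bf absolutely cuspidal polynomial} $C_d(q)$ of Bozec
and Schiffmann \cite{BoS}. This determines the numbers, but only by an alternating recursion
in terms of Kac polynomials, which are themselves given by an alternating formula. The
proof in \cite{DHS} that $C_d(q)$ has nonnegative coefficients is geometric, and does not
say what the coefficients count. For Dynkin quivers, positive formulas for the intersection
Betti numbers of the framed varieties come from the theory of current algebras \cite{DK,KN}.
Our goal is to give positive formulas for a large class of wild quivers.

We assume throughout that {\em every vertex of $Q$ carries a loop}. Adding a loop at a
vertex of dimension $1$ multiplies $\M(d)$ by $\C^2$, so the assumption only matters at
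vertices of dimension at least $2$. In particular it allows framings, and it allows all of
the varieties $\M(\G)$. We also assume that $d$ is {\bf simple}, meaning that some point of
$\M(d)$ is a simple representation; this is no loss of generality (Remark \ref{general}).

A {\bf multipartition} $\la$ of $d$ consists of a partition $\la^i$ of $d_i$ for each vertex
$i$. Let $Q_{ij}$ be the number of arrows from $i$ to $j$. We define a directed graph
$\G_\la$ whose vertices are the parts of $\la$. From a part of size $k$ in $\la^i$ to a
different part of size $l$ in $\la^j$ we draw $(Q_{ij}-\delta_{ij})\min(k,l)$ edges, and at
a part of size $k$ in $\la^i$ we draw $(Q_{ii}-1)k+1$ loops. The group $W_\la$ that permutes
the equal parts of each $\la^i$ acts on $\G_\la$. Our first result says that the nonabelian
quotient is assembled from abelian ones (Theorems \ref{summands} and \ref{lattice}).

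\begin{theorem*}
There is an isomorphism of graded vector spaces
$$\IH^*\big(\M(d)\big)\cong\bigoplus_\la\IH^{*-c_\la}\big(\M(\G_\la)\big)^{W_\la},
\qquad c_\la=\dim\M(d)-\dim\M(\G_\la),$$
where the sum is over those $\la$ for which $\G_\la$ has no bridge. The total dimension of
each summand is the number of $W_\la$-orbits of interior lattice points in the zonotope
of $\G_\la$.
\end{theorem*}

The broken circuit complex depends on an ordering of the edges, so it is of no direct use
in computing $W_\la$-invariants. In Section \ref{dc} we introduce versions of deletion and
contraction that respect the symmetry. The main difficulty is that a symmetric deletion can
disconnect a graph that has no bridge, and this produces a negative term. We show that such
terms can always be avoided or cancelled, and arrive at a list of four moves. A sequence of
moves that takes a graph to a point is called a {\bf reduction}, and its {\bf weight} is the
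number of loops removed along the way. Our second result is the promised extension of
Equation \eqref{pw} (Theorem \ref{main}).

\begin{theorem*}
Let $\dim\M(d)=2p$. The dimension of $\IH^{2i}\big(\M(d)\big)$ is the number of pairs
consisting of a multipartition $\la$ of $d$ and a reduction of $\G_\la$ of weight $p-i$.
\end{theorem*}

Section \ref{local} applies these results to the singularities of character varieties, all
of which are modeled on quiver varieties of our type. We do not treat loop-free vertices of
dimension at least $2$. At such a vertex the graph $\G_\la$ would have a negative number of
edges, and our method gives no positive formula.

Several of our tools come from the study of Kac polynomials and Donaldson-Thomas
invariants. The refinement of a Kac polynomial by multipartitions is due to Rodriguez
Villegas \cite{RV}, and Mozgovoy \cite{Mo} studied it for quivers with a loop at each vertex.
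For the relationship between Kac polynomials and Tutte polynomials, see \cite{AMR}.
Reineke, Rhoades, and Tewari \cite{RRT} express Donaldson-Thomas invariants of symmetric
quivers in terms of the invariants of central zonotopal algebras, and our first theorem is
an analogue of theirs. Of the two identities in Proposition \ref{identities}, the first is
the unlinking of Ekholm, Kucharski, and Longhi \cite{EKL}, which is iterated in
\cite{JKLNS}, and the second is modeled on the KOH identity \cite{Ze}. Our contributions are
the passage to intersection cohomology and the removal of the negative terms that this
passage creates.

\section{Quiver varieties}\label{quiver}
Let $I$ be the vertex set of $Q$. The group $G_d=\prod\GL_{d_i}(\C)$ acts on the cotangent
bundle of the space of $d$-dimensional representations of $Q$, with moment map $\Phi$, and
$$\M(d)=\Phi^{-1}(0)/\!\!/G_d.$$
Its points are the semisimple representations of the preprojective algebra of $Q$ with
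dimension vector $d$. For $\alpha,\beta\in\N^I$, put
$$(\alpha,\beta)=-\sum_{i,j}\big(Q_{ij}+Q_{ji}-2\delta_{ij}\big)\alpha_i\beta_j
\qquad\text{and}\qquad p(\alpha)=1-\tfrac12(\alpha,\alpha).$$
Since every vertex has a loop, each term of the sum is nonnegative. If $d$ is simple, then
$\M(d)$ is irreducible of dimension $2p(d)$ \cite{CB1}. The support of a simple vector is
connected. If it is a single vertex with exactly one loop then $d=1$, because two commuting
matrices have a common eigenvector.

\begin{remark}\label{general}
By {\em\cite{CB2}}, an arbitrary $\M(d)$ is a product of varieties $\M(\alpha)$ with
$\alpha$ simple and of symmetric powers of such varieties with $p(\alpha)\le1$. For our
quivers the latter are symmetric powers of $\C^2$, which have the intersection cohomology
of a point. The K\"unneth formula therefore reduces the general case to the simple one.
\end{remark}

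We write $t=q^{-1}$ and $(t)_n=(1-t)\cdots(1-t^n)$. We will work with formal power series
over $\mathbb{Q}(\!(t)\!)$. Let $\psi_n$ be the operation that raises $t$ and every variable
to the $n^{\text{th}}$ power. For a series $f$ with no constant term, let
$\Exp f=\exp\sum_{n\geq1}\psi_n(f)/n$, and let $\Log$ be the inverse of $\Exp$. For partitions
$\mu$ and $\nu$, let $\langle\mu,\nu\rangle=\sum_{a,b}\min(\mu_a,\nu_b)$, and let $m_k(\mu)$
be the number of parts of $\mu$ of size $k$. Finally, let $A=\sum_{\alpha\neq0}A_\alpha(q)x^\alpha$,
where the {\bf Kac polynomial} $A_\alpha(q)$ counts absolutely indecomposable representations
of $Q$ over $\Fq$. We need two facts about this series.

\begin{theorem}\label{hua}{\em\cite{Hu}}
Summing over all $I$-tuples of partitions, we have
$$\Exp\frac{A}{q-1}=\sum_\la
\frac{q^{\sum_{i,j}(Q_{ij}-\delta_{ij})\langle\la^i,\la^j\rangle}}{\prod_{i,k}(t)_{m_k(\la^i)}}
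\prod_i x_i^{|\la^i|}.$$
\end{theorem}

\begin{theorem}\label{dhs}{\em\cite{BoS,DHS}}
There are polynomials $C_\alpha(q)\in\N[q]$, indexed by nonzero $\alpha\in\N^I$, with the
following properties.
\begin{enumerate}
\item[{\em(1)}] Consider the associative algebra that has one generator of degree $q^jx^\alpha$ for
each monomial $q^j$ of each $C_\alpha(q)$, counted with multiplicity, and whose only relations
say that generators with dimension vectors $\alpha$ and $\beta$ commute when
$(\alpha,\beta)=0$. Its Hilbert series is $\Exp A$.
\item[{\em(2)}] If $d$ is simple, then $\M(d)$ has no odd intersection cohomology, and
$$C_d(q)=\sum_i\dim\IH^{2i}\big(\M(d)\big)\,q^{p(d)-i}.$$
\end{enumerate}
\end{theorem}

The algebra in (1) is the enveloping algebra of the positive part of a Borcherds algebra.
For a general quiver it also has Serre relations for the real simple roots, but our quivers
have no real roots. For quivers on which the form $(\,,)$ is strictly negative, the
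following consequence goes back to \cite{BoS}.

\begin{proposition}\label{coefficient}
If $d$ is simple, then the coefficient of $x^d$ in $\Exp(-A)$ is $-C_d(q)$.
\end{proposition}

\begin{proof}
By the theorem of Cartier and Foata \cite{CF}, the reciprocal $\Exp(-A)$ of the Hilbert
series is a sum over finite sets of pairwise commuting generators, in which a set of size
$k$ contributes $(-1)^k$ times the product of its degrees. We must show that no set of size
at least $2$ contributes to the coefficient of $x^d$. Such a set would give a decomposition
$d=\alpha+\beta$ into nonzero vectors with $(\alpha,\beta)=0$.

If $d$ is supported on one vertex, then this vertex has exactly one loop and $d\geq2$, so
$d$ is not simple. Otherwise, let $i$ and $j$ be distinct adjacent vertices in the support of
$d$. If $\alpha_i>0$ then $\beta_j=0$, and hence $\alpha_j>0$. The support is connected, so
$\alpha$ is positive on all of it. Every vertex of the support has a neighbor in the
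support, and therefore $\beta=0$, a contradiction.
\end{proof}

\section{Colored graphs}\label{colored}
Our graphs may have loops and multiple edges. A {\bf palette} is a countable set $S$ of
colors, along with a function $\ell:S\to\N$ and a symmetric function $N:S\times S\to\N$ such
that each $N(s,s)$ is even. For a finitely supported $m\in\N^S$, the {\bf colored graph}
$\G_m$ has $m_s$ vertices of color $s$. It has $\ell(s)$ loops at each vertex of color $s$,
and $N(s,s')$ edges between any two distinct vertices of colors $s$ and $s'$. A nonempty set
consisting of all vertices of one color is called a {\bf class}.

Choose integers $n(s,s')\geq0$ with $n(s,s')+n(s',s)=N(s,s')$. For distinct vertices $u$ and
$v$ of colors $s$ and $s'$, direct $n(s,s')$ of the edges from $u$ to $v$, and number them.
Number the loops at each vertex as well. The group $W=\prod\mathfrak{S}_{m_s}$ now acts on
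the vertex set $V$ and on the edge set $E$, preserving the directions and the numbering. Put
$$Z_S=\sum_m\frac{q^{|E(\G_m)|-|V(\G_m)|}}{\prod_s(t)_{m_s}}\,z^m,$$
and define $b(\G_m)$ for $m\neq0$ by the equation
\begin{equation}\label{defb}
\Exp\big((1-q)\Log Z_S\big)=1-\sum_{m\neq0}b(\G_m)\,z^m.
\end{equation}
The value of $b(\G_m)$ is determined by the numbers of edges in the induced subgraphs of
$\G_m$. It therefore depends only on the graph and its partition into classes.

The graphs $\G_\la$ of the introduction are the colored graphs of a single palette, which
has a color $(i,k)$ for each $i\in I$ and $k\geq1$. If $d$ is simple and $\la$ is a
multipartition of $d$, then $\G_\la$ is connected, by the remarks on supports in
Section \ref{quiver}.

\begin{proposition}\label{sum}
If $d$ is simple, then $C_d(q)=\sum_\la b(\G_\la)$, where $\la$ ranges over the
multipartitions of $d$.
\end{proposition}

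\begin{proof}
We have $|E(\G_\la)|-|V(\G_\la)|=\sum_{i,j}(Q_{ij}-\delta_{ij})\langle\la^i,\la^j\rangle$.
By Theorem \ref{hua}, the substitution $z_{i,k}=x_i^k$ takes $Z_S$ to $\Exp\big(A/(q-1)\big)$.
This substitution commutes with every $\psi_n$, so it takes the left-hand side of
\eqref{defb} to $\Exp(-A)$. Now apply Proposition \ref{coefficient}.
\end{proof}

We next give a formula for $b(\G)$ which shows that it is a polynomial in $q$. If $w$
permutes a finite set $X$, let $\ep_w(X)=\det(-w\mid\C^X)$, which is $-1$ raised to the number
of orbits of $w$ on $X$. We identify a set $F\subseteq E$ with the spanning subgraph $(V,F)$.

\begin{proposition}\label{subsets}
For any nonempty colored graph $\G$, we have $b(\G)=\frac1{|W|}\sum_{w\in W}b_w(q)$, where
$$b_w(q)=-\ep_w(V)\sum_{F\subseteq E,\;wF=F}\ep_w(F)\,\det\big(1-qw\mid H_1(F)\big).$$
\end{proposition}

\begin{proof}
We use graded super vector spaces, with the usual sign rule for permuting tensor factors.
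Characters and traces are taken in the super sense. If $K$ has character $f$, then $\Sym K$
has character $\Exp f$ whenever the latter is defined, and the trace of an $n$-cycle on
$K^{\otimes n}$ is $\psi_n(f)$. Choose spaces $U$ and $P$ with characters $q-1$ and
$1/(q-1)=t+t^2+\cdots$. For a finite dimensional $K$, consider
$$\mathcal{V}_K=\bigoplus_m\Bigg(\bigoplus_{F\subseteq E(\G_m)}
U^{\otimes F}\otimes P^{\otimes V}\otimes K^{\otimes\pi_0(F)}\Bigg)^{\! W},$$
where the summand indexed by $m$ has degree $z^m$. Let $L\subseteq\mathcal{V}_\C$ be the part in
which $F$ has exactly one component. To give $F$ is to give a partition of $V$ and a
connected spanning subgraph on each block. The edges available on a block depend only on the
colors of its vertices, hence $\mathcal{V}_K\cong\Sym(K\otimes L)$.

Every $w$ has trace $q^{|E|}$ on $\bigoplus_FU^{\otimes F}=(\C\oplus U)^{\otimes E}$, and
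$\Sym^nP$ has character $t^n/(t)_n$. Thus $\mathcal{V}_\C$ has character $Z_S$, and $L$ has
character $\Log Z_S$. If we take $K$ to have character $1-q$, then the character of
$\mathcal{V}_K$ is the left-hand side of \eqref{defb}. We compute it by averaging traces over
$W$. Only those $F$ with $wF=F$ contribute to the trace of $w$, and such an $F$ contributes
$$\ep_w(F)\det(1-qw\mid\C^F)\cdot\frac{\ep_w(V)}{\det(1-qw\mid\C^V)}\cdot
\det\big(1-qw\mid\C^{\pi_0(F)}\big).$$
The result now follows from the equivariant exact sequence
$0\to H_1(F)\to\C^F\to\C^V\to\C^{\pi_0(F)}\to0$.
\end{proof}

We call a colored graph {\bf null} if it has a bridge, or if it has a class of at least two
vertices that meets no edges other than loops.

\begin{lemma}\label{basic}
Let $\G$ be a nonempty colored graph.
\begin{enumerate}
\item[{\em(1)}] If $\G$ has $r$ loops and $\G'$ is obtained by deleting them, then
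$b(\G)=q^r\,b(\G')$. A single vertex with no edges has $b=1$.
\item[{\em(2)}] If $\G$ is the disjoint union of nonempty graphs $\G'$ and $\G''$, each a union of
classes, then $b(\G)=-b(\G')\,b(\G'')$.
\item[{\em(3)}] If $\G$ is null, then $b(\G)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Loops enter $Z_S$ through the substitution $z_s\mapsto q^{\ell(s)}z_s$, which commutes with
every $\psi_n$. For one color and no edges, $Z_S=\Exp\big(z/(q-1)\big)$, and the left-hand side
of \eqref{defb} is $1-z$. This proves (1), and shows that $b$ vanishes on an edgeless class of
size at least $2$. In the situation of (2) the series $Z_S$ is a product, hence so is the
left-hand side of \eqref{defb}. It remains to treat a graph with a bridge. Given $w$, let $O$
be the orbit of the bridge under $w$. No edge of $O$ lies on a cycle, so adding $O$ to $F$ or
removing it from $F$ preserves $H_1(F)$ and changes the sign of $\ep_w(F)$. Therefore $b_w=0$.
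\end{proof}

\section{The hypertoric summands of \boldmath$\IH^*(\M(d))$}\label{hypertoric}
Let $\G$ be a connected colored graph with no bridge, and let $H=H_1(\G)\subseteq\C^E$, of
dimension $b_1$. Each coordinate restricts to a nonzero linear form $a_e$ on $H$. These forms
define a unimodular arrangement, whose hypertoric variety is $\M(\G)$; it has dimension
$2b_1$. Let $R$ be the ring of rational functions on $H$ generated by the $1/a_e$, each in
degree $1$. The map $\C^E\to R$ taking $e$ to $1/a_e$ makes $R$ into a module over $\Sym H$.
This module is free \cite{PS}, and we put $R_0=R\otimes_{\Sym H}\C$. The following result was
conjectured in \cite{PW}.

\begin{theorem}\label{bp}{\em\cite{BP}}
There is a canonical isomorphism $\IH^*\big(\M(\G)\big)\cong R_0$ that halves degrees.
\end{theorem}

The isomorphism comes from the unique normalized isomorphism between two sheaves on the
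lattice of flats, so it commutes with any permutation of $E$ that preserves $H$ (compare
\cite{MPY}). In particular it is $W$-equivariant.

\begin{proposition}\label{invariants}
If $\G$ is connected and has no bridge, then
$$b(\G)=\sum_i\dim\IH^{2i}\big(\M(\G)\big)^W\,q^{b_1-i}.$$
\end{proposition}

\begin{proof}
Write $\Tr(w,M)=\sum_i\Tr(w\mid M_i)\,t^i$ for the trace on a graded space $M$. By Theorem
\ref{bp} and Proposition \ref{subsets}, it suffices to show that $q^{b_1}\Tr(w,R_0)=b_w(q)$.

For a flat $X\subseteq E$ of the arrangement, let $H_X$ be the common kernel of the forms
$a_e$ with $e\in X$, and let $R_X$ be the span of the monomials in the $1/a_e$ whose support
has closure $X$. By \cite{BV,Te}, we have $R=\bigoplus_XR_X$, and $R_X$ is freely generated
by its part of degree $\rk X$ over the ring $\Sym(H/H_X)$ of constant coefficient differential
operators. Multiplying by volume forms on $H/H_X$ identifies this lowest part with the summand
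of the Orlik-Solomon algebra indexed by $X$, up to a twist by the determinant of $H/H_X$. If
$wX=X$, the trace of $w$ on that summand is $(-1)^{\rk X}\mu_w(X)$, where $\mu_w$ is the
M\"obius function of the lattice of $w$-stable flats \cite[\S4]{OS}. All of our
representations are real, so
$$\Tr(w,R_X)=\mu_w(X)\,\frac{t^{\rk X}\det(-w\mid H/H_X)}{\det(1-tw\mid H/H_X)}
=\frac{\mu_w(X)}{\det(1-qw\mid H/H_X)}.$$
Since $R$ is free over $\Sym H$, it follows that
$$q^{b_1}\Tr(w,R_0)=q^{b_1}\det(1-tw\mid H)\Tr(w,R)
=\det(-w\mid H)\sum_{wX=X}\mu_w(X)\det(1-qw\mid H_X).$$

Now $\mu_w(X)$ is the sum of $\ep_w(D)$ over all $w$-stable sets $D$ with closure $X$. Indeed,
these sums satisfy the recursion that defines $\mu_w$, because the sum of $\ep_w(D)$ over all
$w$-stable subsets of a nonempty $w$-stable flat is zero. If $D$ has closure $X$ and
$F=E\smallsetminus D$, then $H_X=H_1(F)$. Moreover,
\begin{equation}\label{signs}
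\ep_w(D)=\ep_w(E)\,\ep_w(F)\qquad\text{and}\qquad\det(-w\mid H)=-\ep_w(E)\,\ep_w(V),
\end{equation}
the second equation because $\G$ is connected. Substituting, we obtain $b_w(q)$.
\end{proof}

Theorem \ref{dhs}, Lemma \ref{basic}(3), and Propositions \ref{sum} and \ref{invariants} now
give the following result. We obtain it by comparing dimensions, and we do not claim that the
isomorphism is canonical.

\begin{theorem}\label{summands}
If $d$ is simple, then
$$\IH^*\big(\M(d)\big)\cong\bigoplus_\la\IH^{*-c_\la}\big(\M(\G_\la)\big)^{W_\la},$$
where $c_\la=2p(d)-2b_1(\G_\la)$, and $\la$ ranges over the multipartitions of $d$ for which
$\G_\la$ has no bridge.
\end{theorem}

Let $\partial:\R^E\to\R^V$ be the boundary map. The {\bf zonotope} of $\G$ is
$\partial\big([0,1]^E\big)$, and its {\bf interior lattice points} are the points of
$\Z^V\cap\partial\big((0,1)^E\big)$. Up to translation, these are the indegree sequences of the
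strongly connected orientations of $\G$. Their relationship with $R_0$ can be seen through
internal zonotopal algebras \cite{HR,CP}, but we give a direct argument.

\begin{theorem}\label{lattice}
If $\G$ is connected, then the value of $b(\G)$ at $q=1$ is the number of $W$-orbits of
interior lattice points. Hence, for simple $d$, the total dimension of
$\IH^*\big(\M(d)\big)$ is the sum of these numbers over all of the graphs $\G_\la$.
\end{theorem}

\begin{proof}
By Burnside's lemma, it is enough to show that $w$ fixes exactly $b_w(1)$ interior lattice
points. Let $Y$ be the set of $f\in(0,1)^E$ with $wf=f$ and $\partial f\in\Z^V$. We compute its
compactly supported Euler characteristic in two ways. Over each $w$-fixed interior lattice
point, the fiber of $Y$ is nonempty (by averaging), and it is an open convex subset of an affine
space of dimension $\dim H^w$. Each such point therefore contributes
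$(-1)^{\dim H^w}=\det(-w\mid H)$.

On the other hand, $Y$ is the set of $w$-fixed elements of $H_1(\G;\R/\Z)$ that vanish on no
edge. For $w$-stable $F$, the fixed locus of $w$ in the torus $H_1(F;\R/\Z)$ has Euler
characteristic $\det\big(1-w\mid H_1(F)\big)$. Inclusion-exclusion over the orbits of $w$ on $E$ gives
$$\chi_c(Y)=\sum_{wF=F}\ep_w(E\smallsetminus F)\det\big(1-w\mid H_1(F)\big).$$
We conclude by Equation \eqref{signs}, which holds for any connected graph.
\end{proof}

We can also identify the top nonzero group. Recall that a $2$-connected loopless graph $G$
with at least two edges has $T_G(0,q)=\beta(G)\,q+O(q^2)$, where the {\bf beta invariant}
$\beta(G)$ is positive and is unchanged by adding parallel edges \cite{BO}.

\begin{corollary}\label{beta}
Let $G$ be the graph obtained from $Q$ by deleting the loops, and suppose that $G$ is
$2$-connected with at least two edges. Let $d$ be simple with full support, and put
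$r=\sum_i\big((Q_{ii}-1)d_i+1\big)$. Then the top nonzero intersection cohomology group of
$\M(d)$ lies in degree $2\big(p(d)-r-1\big)$ and has dimension $\beta(G)$.
\end{corollary}

\begin{proof}
If every $\la^i$ has one part, then $W_\la$ is trivial, and $\G_\la$ is obtained from $G$ by
adding parallel edges and $r$ loops. By Equation \eqref{pw}, the lowest term of $b(\G_\la)$ is
$\beta(G)\,q^{r+1}$. Any other $\G_\la$ has more than $r$ loops and at least one other edge, so
$T_{\G_\la}(0,q)$ is divisible by $q^{r+2}$. By Equation \eqref{pw}, Proposition
\ref{invariants}, and Lemma \ref{basic}(3), the same is true of $b(\G_\la)$.
\end{proof}

\section{Deletion and contraction}\label{dc}
We now define two operations on a colored graph $\G$. Contracting an edge turns the edges
parallel to it into loops, and classes that become empty are forgotten.

First let $s$ and $s'$ be distinct classes, of sizes $a$ and $a'$, with $N(s,s')\geq1$. For
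$0\leq k\leq\min(a,a')$, choose $k$ disjoint edges between $s$ and $s'$ and contract them,
giving the $k$ new vertices a new color. Then delete one edge between each remaining vertex
of $s$ and each remaining vertex of $s'$. We call the result $\G(s,s';k)$. When $a=a'=1$,
the cases $k=0$ and $k=1$ are ordinary deletion and contraction.

Next let $s$ be a class of size $a$ with $N(s,s)\geq2$, and let $\mu$ be a partition of $a$.
Divide $s$ into blocks of sizes $\mu_1,\mu_2,\ldots$, contract a spanning tree of each block, and
use one new color for each size of block. Between blocks of sizes $k$ and $l$ there are
$klN(s,s)$ edges; delete $2\min(k,l)$ of them. We call the result $\G(s;\mu)$. Both operations
produce colored graphs.

\begin{proposition}\label{identities}
In these two situations, we have
$$b(\G)=\sum_kb\big(\G(s,s';k)\big)\qquad\text{and}\qquad b(\G)=\sum_\mu b\big(\G(s;\mu)\big).$$
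\end{proposition}

\begin{proof}
Sorting the $a\times a'$ matrices over $\Fq$ by rank gives the first of the identities
\begin{equation}\label{matrices}
\frac1{(t)_a(t)_{a'}}=\sum_k\frac{t^{(a-k)(a'-k)}}{(t)_{a-k}(t)_{a'-k}(t)_k}
\qquad\text{and}\qquad
\frac1{(t)_a}=\sum_{|\mu|=a}\frac{t^{\langle\mu,\mu\rangle-a}}{\prod_k(t)_{m_k(\mu)}}.
\end{equation}
The second comes from sorting the $q^{a^2-a}$ nilpotent $a\times a$ matrices by Jordan type,
since a matrix of type $\mu$ has centralizer of order
$q^{\langle\mu,\mu\rangle}\prod_k(t)_{m_k(\mu)}$ \cite[II.1.6]{Ma}. Contraction does not change
$|E|-|V|$, and the exponents $(a-k)(a'-k)$ and $\langle\mu,\mu\rangle-a$ are exactly the numbers
of edges deleted by our two operations.

Let $S$ be the palette of $\G$. As $m$ and $k$ vary, the graphs $\G_m(s,s';k)$ are precisely
the colored graphs of a palette $S'$ with one additional color $u$. The first identity in
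\eqref{matrices} says that the substitution $z_u=z_sz_{s'}$ takes $Z_{S'}$ to $Z_S$. Likewise,
the graphs $\G_m(s;\mu)$ are the colored graphs of a palette $S''$ in which $s$ is replaced by
colors $s_1,s_2,\ldots$, and the second identity says that the substitution $z_{s_k}=z_s^k$
takes $Z_{S''}$ to $Z_S$. Both substitutions commute with every $\psi_n$, so the proposition
follows by comparing coefficients in Equation \eqref{defb}.
\end{proof}

By Lemma \ref{basic}(2), a disconnected graph can contribute negatively to these sums. There
is only one place where this can happen.

\begin{lemma}\label{connected}
Suppose that $\G$ is connected. Then $\G(s,s';k)$ is connected for all $k\geq1$, and every
$\G(s;\mu)$ is either connected or null.
\end{lemma}

\begin{proof}
If $k\geq1$, a contracted vertex of $\G(s,s';k)$ is adjacent to both ends of every deleted
edge. If $\mu$ has a part $k\geq2$, the corresponding vertex of $\G(s;\mu)$ remains adjacent to
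every other block, since $2kl>2\min(k,l)$. If all parts of $\mu$ are $1$, we only delete edges
inside $s$. When $s$ is not the only class, its vertices have a common neighbor outside of $s$,
and the result is connected. When $s$ is the only class, the result is connected or null.
\end{proof}

\begin{example}\label{theta}
Let $\G$ be the complete bipartite graph $K_{2,3}$, with the side of size $2$ forming a class
$s$, and with each of the other three vertices in a class of its own. Up to symmetry, the only
available operation uses $s$ and one of the other vertices $x$, and it gives
$$b\big(\G(x,s;0)\big)=-q\qquad\text{and}\qquad b\big(\G(x,s;1)\big)=q^2+q.$$
Thus Proposition \ref{identities} alone does not give a positive rule.
\end{example}

To deal with this example we need a third identity. A {\bf fork} consists of a class $s$ of
at least two vertices with $N(s,s)=0$, and two vertices $x$ and $y$, each forming a class by
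itself, each joined by exactly one edge to every vertex of $s$, and meeting no other edges.
Given a fork, choose distinct vertices $u,v\in s$ and define three colored graphs.
\begin{itemize}
\item $\G'$ is obtained by deleting the vertices $x$ and $y$.
\item $\G''$ is obtained by contracting the edge $xu$ and deleting the edge $yu$.
\item $\G'''$ is obtained by contracting the edges $xu$, $yu$, and $xv$.
\end{itemize}
In the last two cases, the contracted vertex receives a new color.

\begin{proposition}\label{fork}
If $\G$ has a fork, then $b(\G)=b(\G')+b(\G'')+b(\G''')$.
\end{proposition}

\begin{proof}
For $j=1,2$, let $\Theta_j$ be obtained from $\G'$ by giving $u$ a new color and joining it by
$j$ edges to every other vertex of $s$. We apply the first identity of Proposition
\ref{identities} four times, using Lemma \ref{basic} to remove isolated vertices:
\begin{align*}
b(\G)&=-b(\G-x)+b(\G/xu)&&\text{(classes $x$ and $s$),}\\
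b(\G/xu)&=b(\G'')+b(\Theta_2)&&\text{(the contracted vertex and $y$),}\\
b(\Theta_2)&=b(\Theta_1)+b(\G''')&&\text{(classes $u$ and $s\smallsetminus u$),}\\
b(\G-x)&=-b(\G')+b(\Theta_1)&&\text{(classes $y$ and $s$).}
\end{align*}
When we substitute the last three equations into the first, the two occurrences of
$b(\Theta_1)$ cancel.
\end{proof}

Call a pair of distinct adjacent classes {\bf safe} if $\G(s,s';0)$ is connected or null. The
next result says that forks are the only remaining obstacle.

\begin{proposition}\label{trichotomy}
Let $\G$ be a connected colored graph with at least two vertices which is not null, has no
loops, and has no edge inside a class. If $\G$ has no safe pair, then it has a fork for which
$\G'$, $\G''$, and $\G'''$ are all connected.
\end{proposition}

\begin{proof}
The hypotheses imply that there are at least two classes. Let $\bar\G$ be the simple graph
whose vertices are the classes, with $s$ adjacent to $s'$ when $N(s,s')>0$. A colored graph with
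at least two classes is connected if and only if its graph of classes is connected. Since no
pair is safe, $\bar\G$ is a tree, and $N(s,s')=1$ for all of its edges. If a leaf of $\bar\G$ had
two or more vertices, then deleting the edges at that class would leave a null graph, and we
would have a safe pair. So every leaf is a single vertex. As $\G$ is not a single edge,
$\bar\G$ has at least three vertices.

Let $x,s,r,\ldots$ be a longest path in $\bar\G$. Every neighbor of $s$ other than $r$ is a
leaf. The class $s$ has at least two vertices, since otherwise its edge to $x$ would be a bridge.
If $x$ and $r$ were the only neighbors of $s$, then one component of $\G(s,r;0)$ would be a star
centered at $x$. The edges of a star are bridges, so the pair $s,r$ would be safe. Hence $s$ has
a third neighbor $y$, and $s,x,y$ form a fork.

The graph of classes of $\G'$ is a tree containing $s$ and $r$, so $\G'$ is connected. The ends
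of the edge deleted from $\G''$ are still joined through $v$, so $\G''$ is connected. Finally,
$\G'''$ is a contraction of $\G$.
\end{proof}

We can now state the rule. Let $\G$ be a connected colored graph which is not null and has
at least one edge. Its {\bf children} are given by the first of the following moves that applies.
\begin{enumerate}\renewcommand{\labelenumi}{(\arabic{enumi})}
\item If $\G$ has loops, remove them all.
\item If there is an edge inside a class $s$, form the graphs $\G(s;\mu)$.
\item If there is a safe pair $s,s'$, form the graphs $\G(s,s';k)$.
\item Take a fork as in Proposition \ref{trichotomy}, and form $\G'$, $\G''$, and $\G'''$.
\end{enumerate}
When several classes, pairs, or forks are eligible, we use just one, selected by any fixed
convention. For example, one may order the classes, put new classes last, and make the
lexicographically first choice. Children with different labels are regarded as different, even
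if they are isomorphic. By Lemma \ref{connected} and Proposition \ref{trichotomy}, every child is
connected or null.

A {\bf reduction} of a connected colored graph $\G$ is a sequence of graphs, none of them null,
that begins with $\G$, passes at each step to a child, and ends with a single vertex and no edges.
Its {\bf weight} is the total number of loops removed by moves of type (1). A null graph has no
reductions.

\begin{theorem}\label{main}
If $\G$ is connected, then $b(\G)=\sum q^{\operatorname{weight}}$, where the sum is over all
reductions of $\G$. Consequently, if $d$ is simple, then
$$\sum_i\dim\IH^{2i}\big(\M(d)\big)\,q^{p(d)-i}=C_d(q)
=\sum_\la\;\sum_{\text{\em reductions of }\G_\la}q^{\operatorname{weight}},$$
where $\la$ ranges over the multipartitions of $d$.
\end{theorem}

\begin{proof}
We induct on the number of edges. Null graphs and the graph with no edges are covered by
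Lemma \ref{basic}. Any other connected graph has children, each of which has fewer edges and is
connected or null. For a move of type (1), Lemma \ref{basic}(1) supplies the required power of
$q$. For the other three types, $b(\G)$ is the sum of the values of $b$ on the children, by
Propositions \ref{identities} and \ref{fork}, and the null children contribute zero. This proves
the first statement. The second follows from Theorem \ref{dhs} and Proposition \ref{sum}.
\end{proof}

\begin{remark}
Suppose that every class is a single vertex. Then only moves (1) and (3) occur. If we order the
edges and always operate on the largest one, a reduction is determined by the spanning tree of
contracted edges. The complements of the trees that arise are the facets of the broken circuit
complex of the arrangement in $H_1(\G)$, and Theorem \ref{main} becomes Equation \eqref{pw}.
\end{remark}

\begin{remark}
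The graph $\G_\la$ has polynomially many edges when $Q$ and $d$ are written in unary, and each
move lowers the number of edges. With the lexicographic convention, a reduction can therefore be
checked in polynomial time, so the coefficients of $C_d(q)$ form a $\#\mathrm{P}$ function of this input.
\end{remark}

\begin{example}\label{twoloops}
Let $Q$ have one vertex and two loops, and let $d=4$, so that $p(d)=17$. The five partitions
contribute as follows.
$$\begin{array}{c|c|l}
\la&\text{loops in }\G_\la&b(\G_\la)\\\hline
(4)&5&q^5\\
(3,1)&6&q^7\\
(2,2)&6&q^9+q^7\\
(2,1,1)&7&q^{11}+q^{10}+2q^9\\
(1,1,1,1)&8&q^{17}+q^{15}+q^{14}+2q^{13}+2q^{11}
\end{array}$$
In the last row, removing the loops leaves a doubled $K_4$ with a single class. Its children for
$\mu=(4)$, $(3,1)$, $(2,2)$, and $(2,1,1)$ contribute $q^9$, $q^7+q^6+q^5$, $q^5+q^3$, and $q^3$,
and its fifth child is null. There are seven reductions in all. In agreement with Theorem
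\ref{lattice}, the strongly connected orientations have seven indegree sequences up to order:
$$1245,\quad1335,\quad1344,\quad2235,\quad2244,\quad2334,\quad3333.$$
\end{example}

\section{Character varieties}\label{local}
Our class of quiver varieties contains the local models of its own singularities. Indeed,
consider a point of $\M(d)$ whose distinct simple summands have dimension vectors
$\alpha_1,\ldots,\alpha_k$ and multiplicities $e_1,\ldots,e_k$. Near this point, $\M(d)$ is \'etale
locally the quiver variety with dimension vector $e$ for a quiver with $p(\alpha_a)$ loops at the
vertex $a$ and $-(\alpha_a,\alpha_b)$ edges between $a$ and $b$ \cite{CB3}, and we always have
$p(\alpha_a)\geq1$. The local intersection cohomology of a cone at its vertex agrees with its global
intersection cohomology. Thus our theorems, along with Remark \ref{general}, describe every stalk
of the intersection complex of $\M(d)$.

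The same reasoning applies to the character variety
$\operatorname{Hom}\big(\pi_1(\Sigma),\GL_n\big)/\!\!/\GL_n$ of a closed oriented surface $\Sigma$ of
genus $g\geq2$. Let $\rho$ be a semisimple representation whose distinct simple summands have ranks
$r_1,\ldots,r_k$ and multiplicities $e_1,\ldots,e_k$. The local model at $\rho$ is $\M(e)$ for a
quiver $Q_\rho$ with $(g-1)r_a^2+1$ loops at the vertex $a$ and $(2g-2)r_ar_b$ edges between $a$
and $b$ \cite{BeS,Da}.

\begin{corollary}
The local intersection cohomology of the character variety at $\rho$ vanishes in odd degrees. Its
dimension in degree $2i$ is the number of pairs consisting of a multipartition $\la$ of $e$ and a
reduction of weight $p(e)-i$ of the graph $\G_\la$ associated to $Q_\rho$. If $k\geq2$, then the top
nonzero group has dimension $(k-2)!$, whatever the genus, the ranks, and the multiplicities.
\end{corollary}

\begin{proof}
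For the quiver $Q_\rho$, any two nonzero dimension vectors satisfy $(\alpha,\beta)\leq-2$. Hence $e$ is
a root, and for any decomposition $e=\beta_1+\cdots+\beta_j$ into $j\geq2$ nonzero vectors,
$$p(e)-\sum_ap(\beta_a)=1-j-\sum_{a<b}(\beta_a,\beta_b)\geq(j-1)^2>0.$$
By Crawley-Boevey's criterion \cite[1.2]{CB1}, this means that $e$ is simple. The first two
statements now follow from Theorems \ref{dhs} and \ref{main}. The last follows from Corollary
\ref{beta}, since a complete graph on $k$ vertices with multiple edges has beta invariant $(k-2)!$.
\end{proof}

For instance, Example \ref{twoloops} gives the local intersection cohomology of the $\GL_4$
character variety of a genus $2$ surface at the trivial representation.

\end{document}
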